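\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}{Question}
\newenvironment{recall}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Vis}{\operatorname{Vis}}
\newcommand{\C}{\mathcal C}

\title{Small Separators Yield Fractional Treewidth-Fragility\\
on Graphs Excluding an Induced Subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph class is fractionally treewidth-fragile if, for every $a$, its members can be brought to bounded treewidth by deleting a random set that contains each vertex with probability at most $1/a$.
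We show that a hereditary class excluding the induced subdivisions of a fixed graph is fractionally treewidth-fragile if and only if its members can be cut into components of bounded size by deleting an arbitrarily small fraction of their vertices.
For $d$-degenerate graphs excluding $H$ as an induced minor, we bound the resulting treewidth by $O_H(d^4a^3)$.

Dvořák [EJC '16] conjectured that strongly sublinear separators imply fractional treewidth-fragility.
Our result settles this for every class excluding an induced subdivision.
It unifies the cases of bounded degree and of excluded minors, and adds, among others, the string graphs without $K_{t,t}$ subgraph.
\end{abstract}

\section{Introduction}\label{sec:intro}

A class $\C$ is \emph{fractionally treewidth-fragile}, at \emph{rate} $g$, if for every $G\in\C$ and every positive integer $a$ there is a random set $X\subseteq V(G)$ such that $\tw(G-X)\le g(a)$ always holds, and $\Pr[v\in X]\le 1/a$ for every vertex $v$.
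This notion~\cite{Dvorak16,DS20} isolates the property of planar graphs on which Baker's approximation schemes~\cite{Baker94} rest.
Which other classes have it?
They need sublinear separators~\cite{Dvorak16}.
A hereditary class has \emph{strongly sublinear separators} if, for some $\delta>0$, each $n$-vertex member has a set of $O(n^{1-\delta})$ vertices whose removal leaves components of at most $2n/3$ vertices.

\begin{conjecture}[Dvořák~\cite{Dvorak16}]\label{conj}
Every hereditary class with strongly sublinear separators is fractionally treewidth-fragile.
\end{conjecture}

See Munaro~\cite{Munaro26} for a recent discussion.
The conjecture is known for proper minor-closed classes~\cite{DeVos04}, for classes of bounded maximum degree~\cite{Dvorak16}, and for classes of bounded comparable box dimension~\cite{DGLTU22}.
In general, one can reach a treewidth polylogarithmic in the number of vertices~\cite{Dvorak18b}.

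Under bounded degree the exact condition is known.
A class is \emph{fragmentable} if for every $\eta>0$ there is a $b$ such that each $n$-vertex member has a set of at most $\eta n$ vertices whose removal leaves components of at most $b$ vertices.
Hereditary classes with strongly sublinear separators are fragmentable~\cite{LT80}.
By work of Elek~\cite{Elek21} and of Romero, Wrochna, and Živný~\cite{RWZ23}, a hereditary class of bounded degree is fractionally treewidth-fragile exactly when it is fragmentable.

We replace the degree bound by a much weaker hypothesis.
A class \emph{excludes an induced subdivision} if there is a graph $H$ such that no member has an induced subgraph isomorphic to a subdivision of $H$.

\begin{theorem}\label{thm:main}
A hereditary class excluding an induced subdivision is fractionally treewidth-fragile if and only if it is fragmentable.
In particular, Conjecture~\ref{conj} holds for such classes.
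\end{theorem}

A class excludes an induced subdivision as soon as it has bounded degree, or excludes a minor, a topological minor, or an induced minor.
Our proof does not use the structure theorem for graph minors.

Still less needs to be excluded.
An \emph{$(h,m,\ell)$-bundle} consists of $h$ pairwise non-adjacent vertices and, between every two of them, $m$ paths of length at least $2$ and at most $\ell$.
Each path has its own interior vertices, and there are no other edges.
A class \emph{excludes thick bundles} if there is an $h\ge2$ such that for every $\ell$ there is an $m$ for which no member contains an induced $(h,m,\ell)$-bundle.

\begin{theorem}\label{thm:stronger}
Every hereditary fragmentable class that has bounded expansion and excludes thick bundles is fractionally treewidth-fragile.
\end{theorem}

Strongly sublinear separators imply bounded expansion~\cite{DN16}, so Conjecture~\ref{conj} holds whenever thick bundles are excluded.
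We do not decide the conjecture for the remaining classes.

The rate given by Theorem~\ref{thm:stronger} is very large.
When an induced minor is excluded, we obtain a polynomial.

\begin{theorem}\label{thm:cubic}
For every graph $H$ there is a $c_H$ such that, for every $d\ge1$, the $d$-degenerate graphs without $H$ as an induced minor are fractionally treewidth-fragile at rate $c_Hd^4a^3$.
\end{theorem}

A class is \emph{weakly sparse} if some biclique $K_{t,t}$ is a subgraph of none of its members.

\begin{corollary}\label{cor:dichotomy}
A hereditary class excluding an induced minor is fractionally treewidth-fragile if and only if it is weakly sparse, and the rate is then $O(a^3)$.
\end{corollary}

This applies to string graphs without $K_{t,t}$ subgraph, as string graphs exclude the $1$-subdivision of $K_5$ as an induced minor.
The closest earlier result that we know of is Hickingbotham's version of Baker's technique for graphs excluding an induced minor~\cite{Hickingbotham25}, which assumes bounded degree.

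Two of our lemmas resemble the contraction--uncontraction technique of Korhonen~\cite{Korhonen23}, in the form isolated by Bonnet, Hodor, Korhonen, and Masařík~\cite{BHKM23}.
One contracts disjoint clusters, selects a subgraph of the quotient, and keeps in each cluster only what connects the selected terminals.
The authors of~\cite{BHKM23} take stars as clusters.
They lose a factor of about $\Delta(G)$ per star forest, and so bound by a polynomial in $\Delta(G)$ the treewidth of weakly sparse graphs excluding a planar induced minor.
Weak sparsity was later shown to be unnecessary for this~\cite{HIMW26}.
We cannot afford any dependence on the degree, but we may delete vertices.
We delete randomly chosen stars, at a price that depends only on the degeneracy.
Contraction and uncontraction then show that a typical light vertex reaches few heavy ones.

The graphs of Pohoata~\cite{Pohoata14} and Davies~\cite{Davies22} illustrate this.
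Take many disjoint $n$-vertex paths and, for each $j\le n$, a heavy vertex adjacent to the $j$-th vertex of every path.
These graphs exclude a fixed grid as an induced minor.
Yet all the paths are attached to the same $n$ heavy vertices, which an excluded minor would forbid.
Now delete the neighborhood of each heavy vertex with probability $p$.
The piece of path around a given vertex is then attached to only $O(1/p)$ heavy vertices in expectation.

One motivation for Conjecture~\ref{conj} is algorithmic.
On fractionally treewidth-fragile classes, the Sherali--Adams hierarchy gives polynomial-time approximation schemes for the optimum value of \textsc{Max-2-CSP}~\cite{RWZ23} and of \textsc{Max Weight Independent Set}~\cite{MWZ23}.
These schemes now apply to all the fractionally treewidth-fragile classes obtained above.

For proper minor-closed classes, the random set can be taken uniformly among $a$ disjoint sets~\cite{DeVos04}, and for planar graphs the rate is linear.
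We do not know if either feature extends.

\begin{question}
Is every weakly sparse class excluding an induced minor fractionally treewidth-fragile at rate $O(a)$?
Can its members be partitioned into two induced subgraphs of bounded treewidth?
\end{question}

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and the length of a path is its number of edges.
A class is \emph{hereditary} if it is closed under induced subgraphs.
An \emph{induced minor} is obtained from an induced subgraph by contracting edges.
Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them.
For a function $w$ on $V(G)$ we write $w(S)=\sum_{v\in S}w(v)$ and $w(G)=w(V(G))$.

A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$.
Such a graph $G$ is $(d+1)$-colorable, has at most $2^d|V(G)|$ non-empty cliques, and has an orientation with out-degrees at most $d$.
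Charging each edge to its tail gives, for every non-negative $w$,
\begin{equation}\label{eq:min}
\sum_{uv\in E(G)}\min(w(u),w(v))\le d\,w(G).
\end{equation}

A \emph{depth-$r$ minor} is a minor whose branch sets induce graphs of radius at most $r$.
The largest ratio of edges to vertices in a depth-$r$ minor of $G$ is denoted by $\nabla_r(G)$.
If $\nabla_r(G)\le D$, then all these minors are $2D$-degenerate.
A class has \emph{bounded expansion} if $\nabla_r$ is bounded on it for each $r$.

We work with weights rather than with random sets.

\begin{lemma}\label{lem:duality}
Suppose that for every $w:V(G)\to\mathbb R_{>0}$ there is a set $X$ with $w(X)\le w(G)/a$ and $\tw(G-X)\le t$.
Then there is a random set $X$ with $\tw(G-X)\le t$ that contains each vertex with probability at most $1/a$.
\end{lemma}
\begin{proof}
There are finitely many sets $X$, so the hypothesis extends by continuity to non-negative weights.
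Apply the minimax theorem to the game in which one player picks $X$ with $\tw(G-X)\le t$, the other picks a vertex $v$, and the first pays $1$ if $v\in X$.
\end{proof}

A \emph{leveled graph} is a graph with a partition of its vertex set into \emph{levels} $V_0,V_1,\dots$, some possibly empty.
We use $V_{<i}$, $V_{\ge i}$, and $V_{>i}$ for the corresponding unions.
Induced subgraphs inherit the levels.
Heavy vertices will have small levels.

\begin{lemma}\label{lem:tw}
Let $G$ be a leveled graph.
Suppose that for every $i$ and every $v\in V_i$, the component $K$ of $G[V_{\ge i}]$ containing $v$ has at most $b$ vertices in $V_i$ and at most $N$ neighbors in $V_{<i}$.
Then $\tw(G)\le b+N$.
\end{lemma}
\begin{proof}
Eliminate the vertices by non-increasing level, each time turning the current neighborhood into a clique.
When $v$ is eliminated, each of its current neighbors has level at most $i$ and is joined to $v$ by a path of $G$ whose interior was already eliminated.
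This interior lies in $K$.
So $v$ has at most $b+N$ current neighbors, and such an elimination ordering bounds the treewidth.
\end{proof}

\section{Deleting random stars}\label{sec:stars}

Let $G$ be a leveled graph and $v\in V_i$.
An \emph{ascent} from $v$ is a path from $v$ to some $z\in V_{<i}$ whose other vertices lie in $V_{\ge i}$.
We call $z$ its \emph{top}, and the set of its other vertices its \emph{stem}.
For $\rho\in\mathbb N\cup\{\infty\}$, let $A^G_\rho(v)$ be the set of tops of the ascents from $v$ of length at most $\rho$.

Given $R\subseteq V(G)$, let $X_R$ be the set of vertices having a neighbor in $R$ of smaller level.
Thus $X_R$ consists of the leaves of stars centered in $R$.
An ascent from $v\in V_i$ with top $z$ is \emph{$R$-clean} if its stem has no neighbor in $(R\cap V_{<i})\setminus\{z\}$.
Let $\Vis_\rho(v,R)$ be the set of tops of the $R$-clean ascents from $v$ of length at most $\rho$.

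The second item below is a sampling identity in the manner of Clarkson and Shor~\cite{CS89}.

\begin{lemma}\label{lem:stars}
Let $v$ be a vertex of a leveled graph $G$.
\begin{enumerate}
\item[(a)] If $v\notin X_R$, then $A_\rho^{G-X_R}(v)\subseteq\Vis_\rho(v,R)$.
\item[(b)] If $R$ contains each vertex independently with probability $p>0$, then
\[
\mathbb E\,|\Vis_\rho(v,R)|=\frac1p\,\mathbb E\,|\Vis_\rho(v,R)\cap R|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\in V_i$.
A vertex of $V_{\ge i}\setminus X_R$ has no neighbor in $R\cap V_{<i}$, which gives (a).
For each $z$, the event $z\in\Vis_\rho(v,R)$ depends only on $R\setminus\{z\}$.
It is therefore independent of the event $z\in R$, and summing over $z$ gives (b).
\end{proof}

\section{Contracting and uncontracting spiders}\label{sec:spiders}

By Lemma~\ref{lem:stars}, it is enough to count the visible vertices that lie in $R$.
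The path to one of them has no neighbor among the others, and this is what lets us uncontract into an \emph{induced} structure.

Let $U,Y\subseteq V(G)$ be disjoint.
An \emph{$(h,\rho)$-spider from $U$ to $Y$} consists of a vertex $v\in U$, an independent set $Z\subseteq Y$ of $h$ \emph{feet}, and, for each $z\in Z$, a $v$--$z$ path $P_z$ of length at most $\rho$ such that $P_z-z$ lies in $U$ and has no neighbor in $Z\setminus\{z\}$.
The paths may overlap.
The \emph{body} of the spider is $\bigcup_{z\in Z}V(P_z-z)$.
It is connected, has radius at most $\rho$, and has at most $h\rho$ vertices.

\begin{lemma}\label{lem:spiders}
Let $h\ge2$ and $m,\rho,D\ge1$ be integers.
Let $G$ be a graph with $\nabla_{2\rho}(G)\le D$ and no induced $(h,m,2\rho)$-bundle.
For all disjoint $U,Y\subseteq V(G)$, some set of at most $f|Y|$ vertices of $U$ meets the body of every $(h,\rho)$-spider from $U$ to $Y$, where
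\[
f=h\rho\,(2D+1)\,(D+4^Dmh^2).
\]
\end{lemma}
\begin{proof}
Take a maximal family of spiders with pairwise disjoint bodies, say $n$ of them.
The union of these bodies meets every body and has at most $h\rho n$ vertices.
It remains to bound $n$.

Contract each of the $n$ bodies and discard all other vertices.
The result is a depth-$\rho$ minor of $G$, so it is $(2D+1)$-colorable.
Hence there is a subfamily $\mathcal S$ of at least $n/(2D+1)$ spiders with pairwise anticomplete bodies.

Fewer than $mh^2$ spiders of $\mathcal S$ have a given set $Z$ of feet.
Indeed, otherwise we can assign $m$ of them to each pair $\{z,z'\}\subseteq Z$, using each spider at most once.
We uncontract a spider assigned to $\{z,z'\}$ by keeping only a shortest $z$--$z'$ path in $G[V(P_z)\cup V(P_{z'})]$.
This path is induced and has length between $2$ and $2\rho$.
Its interior lies in the body and has no neighbor in $Z\setminus\{z,z'\}$.
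Since the bodies are pairwise anticomplete, the kept paths form an induced $(h,m,2\rho)$-bundle, a contradiction.

We now build a graph $\Gamma$ on $Y$, initially edgeless, by going through $\mathcal S$.
If the current spider has two feet that are not yet adjacent in $\Gamma$, we add one such edge and contract the body onto one of its ends.
Then $\Gamma$ is a depth-$2\rho$ minor of $G$.
So it has at most $D|Y|$ edges and at most $4^D|Y|$ non-empty cliques.
Each spider of $\mathcal S$ either created an edge, or has a clique of $\Gamma$ as its set of feet.
Thus $|\mathcal S|\le(D+4^Dmh^2)|Y|$, as required.
\end{proof}

When an induced minor is excluded, the paths may be arbitrarily long.
We use a theorem of Mader~\cite{Mader67}: for every graph $H$ there is an $\alpha_H\ge1$ such that every $n$-vertex graph without $H$ as a minor has at most $\alpha_Hn$ edges.

\begin{lemma}\label{lem:incidence}
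Let $G$ be a $d$-degenerate leveled graph without $H$ as an induced minor, and let $R\subseteq V(G)$.
If $v_1,\dots,v_n\in V_i$ lie in distinct components of $G[V_{\ge i}]$, then
\[
\sum_{j=1}^n|\Vis_\infty(v_j,R)\cap R|\le\alpha_H\bigl(|R\cap V_{<i}|+(d+1)n\bigr).
\]
\end{lemma}
\begin{proof}
Partition $R\cap V_{<i}$ into $d+1$ independent sets, and let $R'$ be one of them.
Let $B$ be the bipartite graph between $\{v_1,\dots,v_n\}$ and $R'$ in which $v_jz$ is an edge when $z\in\Vis_\infty(v_j,R)$.
Fix an $R$-clean ascent for each edge of $B$.

Every subgraph $B'$ of $B$ is an induced minor of $G$.
To see this, uncontract each $v_j\in V(B')$ into the union of $\{v_j\}$ and the stems of the ascents fixed for its edges in $B'$.
This set is connected, and its neighbors in $R'$ are exactly the neighbors of $v_j$ in $B'$.
The sets obtained for different $j$ are anticomplete, and $R'$ is independent.

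Every minor of $B$ arises from a subgraph of $B$ by contractions alone, so it is an induced minor of $G$.
Hence $H$ is not a minor of $B$, and $|E(B)|\le\alpha_H(|R'|+n)$.
Sum over the $d+1$ choices of $R'$.
\end{proof}

\section{Levels without spiders}\label{sec:levels}

A shifting argument creates wide gaps between the weights of different levels.
The hitting sets of Lemma~\ref{lem:spiders} then have negligible weight.

\begin{lemma}\label{lem:levels}
Let $G,h,\rho,f$ be as in Lemma~\ref{lem:spiders}, let $q\ge2$ be an integer, and set $\Lambda=fq+1$.
For every $w:V(G)\to\mathbb R_{>0}$ there is a leveled induced subgraph $G_0$ of $G$ such that
\begin{enumerate}
\item[(a)] $w(G_0)\ge(1-2/q)\,w(G)$,
\item[(b)] weights within a level differ by a factor of at most $\Lambda^q$, and a vertex of smaller level has larger weight, and
\item[(c)] for every $i$, there is no $(h,\rho)$-spider from $V_{\ge i}$ to $V_{<i}$ in $G_0$.
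\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta(v)=\lfloor\log_\Lambda(w_{\max}/w(v))\rfloor$, where $w_{\max}$ is the largest weight.
For some residue $t$ modulo $q$, the vertices with $\beta(v)\equiv t$ weigh at most $w(G)/q$ in total.
Delete them.
The level of a remaining vertex $v$ is the number of integers in $[0,\beta(v)]$ congruent to $t$ modulo $q$.

Within a level, the values of $\beta$ differ by at most $q-2$.
If $u\in V_j$ and $v\in V_{\ge i}$ with $j<i$, then at least $i-j$ integers lie strictly between $\beta(u)$ and $\beta(v)$, so $w(v)\le\Lambda^{j-i}w(u)$.
This proves (b).

For each $i$, apply Lemma~\ref{lem:spiders} with $U=V_{\ge i}$ and $Y=V_{<i}$.
It gives a set $S_i\subseteq V_{\ge i}$ of size at most $f|V_{<i}|$, so $w(S_i)\le f\sum_{j<i}\Lambda^{j-i}w(V_j)$.
Hence
\[
\sum_iw(S_i)\le \frac{f\,w(G)}{\Lambda-1}=\frac{w(G)}q.
\]
Deleting all the sets $S_i$ yields $G_0$.
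\end{proof}

\section{From short ascents to all ascents}\label{sec:stable}

So far we only control ascents of bounded length.
This suffices once we keep only the vertices that see nothing new when the length is tripled.

\begin{lemma}\label{lem:stable}
Let $G_1$ be a leveled graph and $r\ge1$.
Let $G_2$ be an induced subgraph of $G_1$ such that $A_r^{G_1}(v)=A_{3r}^{G_1}(v)$ for every $v\in V(G_2)$.
Then $A_\infty^{G_2}(v)\subseteq A_r^{G_1}(v)$ for every $v\in V(G_2)$.
\end{lemma}
\begin{proof}
Let $P$ be an ascent in $G_2$ from $v\in V_i$, with top $z$.
We show that $z\in A_r^{G_1}(v)$ by induction on the length of $P$, simultaneously for all $v$.
Let $y$ be the first vertex after $v$ on $P$ whose level is at most $i$.

We claim that $G_1$ has a $v$--$y$ walk of length at most $2r$ with interior in $V_{>i}$.
This is clear if $y$ follows $v$ on $P$.
Otherwise, let $u$ have the smallest level among the vertices of $P$ strictly between $v$ and $y$.
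The subpaths from $u$ to $v$ and from $u$ to $y$ are ascents shorter than $P$.
By induction $v,y\in A_r^{G_1}(u)$, and the claim follows.

If $y=z$, then $z\in A_{2r}^{G_1}(v)$.
If not, then $y\in V_i$ and the subpath from $y$ to $z$ is an ascent shorter than $P$.
So $z\in A_r^{G_1}(y)$, and concatenating gives $z\in A_{3r}^{G_1}(v)$.
In both cases $z\in A_r^{G_1}(v)$.
\end{proof}

\begin{recall}{thm:stronger}
Every hereditary fragmentable class that has bounded expansion and excludes thick bundles is fractionally treewidth-fragile.
\end{recall}
\begin{proof}
Let $\C$ be the class.
Let $h$ witness that it excludes thick bundles, and let the integer $d\ge1$ bound its degeneracy.
Given $a$, set
\[
q=6a,\qquad p=\frac1{dq},\qquad N=hd(d+1)q^2,\qquad \rho=3^N.
\]
Choose positive integers $D$ and $m$ such that the graphs of $\C$ satisfy $\nabla_{2\rho}\le D$ and have no induced $(h,m,2\rho)$-bundle.
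These determine $f$ and $\Lambda$ as in Lemmas~\ref{lem:spiders} and~\ref{lem:levels}.
Finally, set
\[
c=1+2\rho D(1+2\rho N^2),\qquad \eta=\frac1{qNc\Lambda^q},
\]
and let $b$ be given by the fragmentability of $\C$ for $\eta$.
All these numbers depend only on $\C$ and $a$.

Let $G\in\C$ and $w:V(G)\to\mathbb R_{>0}$.
By Lemma~\ref{lem:duality}, it suffices to reach treewidth at most $b+N$ by deleting a weight of at most $6w(G)/q$.
We start from the graph $G_0$ of Lemma~\ref{lem:levels}, which costs at most $2w(G)/q$.

\medskip\noindent\emph{Bounding the number of tops.}
Let $R$ contain each vertex of $G_0$ independently with probability $p$.
The sets $X_R$ and $\Vis_\rho(v,R)$ are taken in $G_0$.
By Lemma~\ref{lem:levels}(b) and~\eqref{eq:min},
\[
\mathbb E\,w(X_R)\le pd\,w(G)=w(G)/q.
\]
An independent set of $h$ vertices in $\Vis_\rho(v,R)\cap R$ would be the set of feet of a spider, contradicting Lemma~\ref{lem:levels}(c).
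As $G$ is $(d+1)$-colorable, we always have $|\Vis_\rho(v,R)\cap R|\le h(d+1)$.

Let $G_1=G_0-X_R$.
Write $A_s(v)$ for $A_s^{G_1}(v)$, with $A_s(v)=\emptyset$ when $v\in X_R$.
By Lemma~\ref{lem:stars}, every $v\in V(G_0)$ satisfies
\[
\mathbb E\,|A_\rho(v)|\le h(d+1)/p=N/q.
\]
Independently of $R$, choose $j$ uniformly in $\{0,\dots,N-1\}$ and set $r=3^j$, so that $3r\le\rho$.
Call $v$ \emph{bad} if $|A_\rho(v)|>N$ or $A_r(v)\ne A_{3r}(v)$.
The first event has probability at most $1/q$ by Markov's inequality.
So does the second, since the chain $A_1(v)\subseteq A_3(v)\subseteq A_9(v)\subseteq\dots\subseteq A_\rho(v)$ has at most $|A_\rho(v)|$ strict inclusions.

We can thus fix $R$ and $r$ so that $X_R$ and the bad vertices weigh at most $3w(G)/q$ in total.
Let $G_2$ be $G_1$ without its bad vertices.
By Lemma~\ref{lem:stable},
\begin{equation}\label{eq:tops}
A_\infty^{G_2}(v)\subseteq A_r(v)=A_{3r}(v)\quad\text{and}\quad|A_{3r}(v)|\le N\qquad\text{for all }v\in V(G_2).
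\end{equation}

\medskip\noindent\emph{Fragmenting one level.}
Fix $i$, and let $L=V_i\cap V(G_2)$.
Let $T_i$ be the graph on $L$ in which two vertices are adjacent if they are joined by a path of $G_2$ whose interior, possibly empty, lies in $V_{>i}$.

We uncontract each edge $e=zz'$ of $T_i$ into a $z$--$z'$ path $P_e$ of $G_1$ of length at most $2r$.
If $zz'\in E(G)$, then $P_e$ is this edge.
Otherwise, take a path of $G_2$ that defines $e$, and let $u_e$ be an interior vertex of smallest level on it.
By~\eqref{eq:tops}, $G_1$ has ascents of length at most $r$ from $u_e$ to $z$ and to $z'$.
Let $P_e$ be a $z$--$z'$ path in their union.
Its interior lies in the two stems, hence in $V_{>i}$.

For a vertex $y$, let $Z_y$ be the set of ends of the edges $e$ such that $y$ is interior to $P_e$.
We claim that
\begin{equation}\label{eq:congestion}
|Z_y|\le N.
\end{equation}
Among these edges, if any, choose $e_0$ so that $u_{e_0}$ has the smallest level, say $i'>i$.
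Let $z$ be an end of one of these edges $e$.
Walk from $u_{e_0}$ to $y$ along a stem, in at most $r$ steps, and then from $y$ to $z$ along $P_e$, in at most $2r$ steps.
All vertices of this walk except $z$ have level at least $i'$.
So $Z_y\subseteq A_{3r}(u_{e_0})$, and~\eqref{eq:tops} gives~\eqref{eq:congestion}.

Next, take a maximal set of edges of $T_i$ whose paths have pairwise disjoint interiors.
These edges form a depth-$2\rho$ minor of $G$ on $L$.
So there are at most $D|L|$ of them, and their paths have at most $2\rho D|L|$ interior vertices.
The path of every other edge passes through one of these interior vertices.
By~\eqref{eq:congestion}, $|E(T_i)|\le D(1+2\rho N^2)|L|$.

The subgraph $F$ of $G$ induced by $L$ and the vertices of all the paths $P_e$ therefore has at most $c|L|$ vertices.
As $F\in\C$, there is a set $S\subseteq V(F)$ with $|S|\le\eta c|L|$ such that the components of $F-S$ have at most $b$ vertices.
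Let
\[
S'_i=(S\cap L)\cup\bigcup_{y\in S\setminus L}Z_y .
\]
For every edge $e$ of $T_i-S'_i$, the path $P_e$ avoids $S$.
Hence the components of $T_i-S'_i$ have at most $b$ vertices.
Moreover $|S'_i|\le N\eta c|L|=|L|/(q\Lambda^q)$, so Lemma~\ref{lem:levels}(b) gives $w(S'_i)\le w(L)/q$.

\medskip\noindent\emph{Conclusion.}
Let $G_3=G_2-\bigcup_iS'_i$.
The total deleted weight is at most $(2+3+1)\,w(G)/q$.
Let $v$ be a vertex of $G_3$ of level $i$, and let $K$ be its component in the subgraph of $G_3$ induced by the levels at least $i$.
The neighbors of $K$ in $G_3$ belong to $A_\infty^{G_2}(v)$, so there are at most $N$ of them by~\eqref{eq:tops}.
The vertices of $K$ of level $i$ lie in one component of $T_i-S'_i$, so there are at most $b$ of them.
By Lemma~\ref{lem:tw}, $\tw(G_3)\le b+N$.
\end{proof}

To deduce Theorem~\ref{thm:main}, we use the following result, which is also an ingredient of~\cite{BHKM23}.

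\begin{theorem}[Dvořák~\cite{Dvorak18a}]\label{thm:dvorak}
Every weakly sparse class excluding an induced subdivision has bounded expansion.
\end{theorem}

\begin{recall}{thm:main}
A hereditary class excluding an induced subdivision is fractionally treewidth-fragile if and only if it is fragmentable.
In particular, Conjecture~\ref{conj} holds for such classes.
\end{recall}
\begin{proof}
Let $\C$ be hereditary and exclude the induced subdivisions of $H$.

Suppose that $\C$ is fragmentable.
If a member contains $K_{t,t}$ as a subgraph, consider the graph induced by these $2t$ vertices.
Removing at most $t/2$ of them leaves a connected graph on more than $t$ vertices.
Taking $\eta=1/4$ thus bounds $t$.
So $\C$ is weakly sparse, and it has bounded expansion by Theorem~\ref{thm:dvorak}.
For $h=\max(2,|V(H)|)$, every $(h,1,\ell)$-bundle contains an induced subdivision of $H$.
Hence $\C$ excludes thick bundles, and Theorem~\ref{thm:stronger} applies.

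Conversely, suppose that $\C$ is fractionally treewidth-fragile at rate $g$.
By averaging, each $n$-vertex member has treewidth at most $g(a)$ after deleting at most $n/a$ vertices.
Graphs of treewidth at most $g(a)$ have strongly sublinear separators, and so form a fragmentable class~\cite{LT80}.
As $a$ is arbitrary, $\C$ is fragmentable.

The last assertion follows since hereditary classes with strongly sublinear separators are fragmentable.
\end{proof}

\section{Separators with weights}\label{sec:separators}

For Theorem~\ref{thm:cubic}, we fragment the levels before deleting stars, which removes the need for gaps and for a length bound.
We start from the following separator theorem.

\begin{theorem}[Korhonen and Lokshtanov~\cite{KL24}]\label{thm:KL}
For every graph $H$ there is a $\kappa_H\ge1$ such that every graph with $n$ vertices, $m\ge1$ edges, and no $H$ as an induced minor has a set of at most $\kappa_H\sqrt m$ vertices whose removal leaves components of at most $2n/3$ vertices.
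\end{theorem}

We get a weighted form by uncontracting vertices into cliques.
Bounds of this shape are known for planar graphs; see~\cite{Djidjev00}.

\begin{lemma}\label{lem:weighted}
For every graph $H$ there is a $\gamma_H\ge1$ with the following property.
If $G$ excludes $H$ as an induced minor and $w,\mu:V(G)\to\mathbb R_{>0}$, then there is a set $S$ such that every component $K$ of $G-S$ has $\mu(K)\le\frac34\mu(G)$, and
\[
w(S)\le\gamma_H\sqrt{\Phi},\qquad\text{where}\quad
\Phi=\sum_{v\in V(G)}w(v)^2+\sum_{uv\in E(G)}w(u)w(v).
\]
\end{lemma}
\begin{proof}
Let $H'$ be obtained from the clique on $\max(3,|V(H)|)$ vertices by subdividing each edge once.
As $H$ is an induced minor of $H'$, the graph $G$ excludes $H'$ as an induced minor.

For a large integer $n$, build $G'$ as follows.
Replace each vertex $v$ by a clique $Q_v$ of size $\lceil n\,w(v)\rceil$, and make $Q_u$ complete to $Q_v$ for each edge $uv$.
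Then attach $\lceil\sqrt n\,\mu(v)/w(v)\rceil$ new leaves to each vertex of $Q_v$.

We check that $G'$ also excludes $H'$.
Suppose that $(B_x)_{x\in V(H')}$ are the branch sets of an induced minor model in $G'$.
As $H'$ has minimum degree at least $2$, no added leaf is a whole branch set, so these leaves can be dropped from the model.
Let $y$ be a subdivision vertex of $H'$, with neighbors $x$ and $x'$.
Take a shortest path from $B_x$ to $B_{x'}$ with interior in $B_y$.
Move its interior vertices but the last into $B_x$, and reduce $B_y$ to the last one.
This is still a model, so we may assume that every subdivision vertex has a singleton branch set.

Suppose that some $Q_v$ meets two branch sets.
These are adjacent, so they are a singleton $B_y$ and a set $B_x$ as above.
The vertices of $Q_v$ have the same closed neighborhood in the model.
Hence $B_x$ is adjacent to $B_{x'}$, which is false.
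So each $Q_v$ meets at most one branch set, and the model projects to an induced minor model of $H'$ in $G$, a contradiction.

Below, the constants in $O(\cdot)$ do not depend on $n$.
There are $n^{3/2}\mu(v)+O(n)$ leaves attached to $Q_v$.
The number of edges of $G'$ is
\[
n^2\Bigl(\tfrac12\sum_{v}w(v)^2+\sum_{uv\in E(G)}w(u)w(v)\Bigr)+O(n^{3/2}),
\]
which is at most $n^2\Phi$ for large $n$.
Theorem~\ref{thm:KL} gives a separator $S'$ of $G'$ of size at most $\kappa_{H'}n\sqrt\Phi$.
Let $S$ consist of the vertices $v$ with $|S'\cap Q_v|\ge|Q_v|/10$.
Then $w(S)\le10|S'|/n\le10\kappa_{H'}\sqrt\Phi$.

If $K$ is a component of $G-S$, the sets $Q_v\setminus S'$ with $v\in V(K)$ lie in a single component of $G'-S'$.
Counting the leaves in this component gives
\[
\tfrac9{10}\,n^{3/2}\mu(K)\le\tfrac23\,n^{3/2}\mu(G)+O(n).
\]
Since $20/27<3/4$, we get $\mu(K)\le\frac34\mu(G)$ for large $n$.
We can thus take $\gamma_H=10\kappa_{H'}$.
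\end{proof}

We iterate this lemma with a charging argument in the style of Lipton and Tarjan~\cite{LT80}.
The charges go to stars rather than to single vertices.

Let $G$ be $d$-degenerate and $w:V(G)\to\mathbb R_{>0}$.
Orient $G$ with out-degrees at most $d$, and let $s(u)$ be the total weight of $u$ and its in-neighbors.
Then
\begin{equation}\label{eq:s}
w(u)\le s(u)\ \text{ for all }u,\qquad\text{and}\qquad s(G)\le(d+1)\,w(G).
\end{equation}
Let $\tau_i=2^{-i}\max_us(u)$, and define the levels by $V_i=\{u:\tau_i/2<s(u)\le\tau_i\}$.

\begin{lemma}\label{lem:hierarchy}
In this setting, suppose that $G$ excludes $H$ as an induced minor.
For every integer $k\ge1$ there is a set $X_0$ with $w(X_0)\le8\gamma_H\,s(G)/\sqrt k$ such that, for every $i$, each component of $G[V_{\ge i}\setminus X_0]$ has at most $4k$ vertices in $V_i$.
\end{lemma}
\begin{proof}
Let $\mu(u)=s(u)^2$.
Grouping the edges by their heads, every induced subgraph $K$ satisfies
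\[
\sum_{u\in V(K)}w(u)^2+\sum_{uv\in E(K)}w(u)w(v)\le\sum_{u\in V(K)}w(u)s(u)\le\mu(K).
\]
Start with $X_0=\emptyset$, and treat $i=0,1,\dots$ in turn.
While $G[V_{\ge i}\setminus X_0]$ has a component $K$ with $\mu(K)>k\tau_i^2$, apply Lemma~\ref{lem:weighted} to $K$ and add the separator to $X_0$.
Its weight is at most $\gamma_H\sqrt{\mu(K)}$, which we cover by charging $\gamma_H\,s(u)^2/\sqrt{\mu(K)}$ to each $u\in V(K)$.

Let $K_1,\dots,K_t$ be the successive components for which a vertex $u$ is charged.
Each $K_{j+1}$ lies in a component left by the separator of $K_j$, so $\mu(K_{j+1})\le\frac34\mu(K_j)$.
If $K_t$ is treated at step $i$, then $u\in V_{\ge i}$, so $\mu(K_t)>k\tau_i^2\ge k\,s(u)^2$.
The total charge of $u$ is therefore at most
\[
\frac{\gamma_H\,s(u)}{\sqrt k}\sum_{j\ge0}\Bigl(\frac34\Bigr)^{j/2}\le\frac{8\gamma_H\,s(u)}{\sqrt k}.
\]
At the end, each component $K$ of $G[V_{\ge i}\setminus X_0]$ has $\mu(K)\le k\tau_i^2$, whereas $\mu(u)>\tau_i^2/4$ for every $u\in V_i$.
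\end{proof}

\section{A cubic rate for excluded induced minors}\label{sec:cubic}

\begin{recall}{thm:cubic}
For every graph $H$ there is a $c_H$ such that, for every $d\ge1$, the $d$-degenerate graphs without $H$ as an induced minor are fractionally treewidth-fragile at rate $c_Hd^4a^3$.
\end{recall}
\begin{proof}
Let $G$ be such a graph and $w:V(G)\to\mathbb R_{>0}$.
Define $s$, $\tau_i$, and the levels as in Section~\ref{sec:separators}.
Set
\[
q=3a(d+1),\qquad k=\lceil(8\gamma_Hq)^2\rceil,\qquad p=\frac1{dq},\qquad
N=2\alpha_Hq\Bigl(4k+\frac{d+1}p\Bigr).
\]
Lemma~\ref{lem:hierarchy} gives a set $X_0$ of weight at most $s(G)/q$.
From now on we work in $G_0=G-X_0$, and $V_i$ denotes a level of $G_0$.
Let $R$ contain each vertex of $G_0$ independently with probability $p$.

If $u$ has a smaller level than $v$, then $w(v)\le s(v)=\min(s(u),s(v))$.
Applying~\eqref{eq:min} to $s$ gives $\mathbb E\,w(X_R)\le pd\,s(G)=s(G)/q$.

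Split $V_i$ into $4k$ sets, each meeting every component of $G_0[V_{\ge i}]$ at most once.
Applying Lemma~\ref{lem:incidence} to each set gives
\[
\sum_{v\in V_i}|\Vis_\infty(v,R)\cap R|\le\alpha_H\bigl(4k\,|R\cap V_{<i}|+(d+1)|V_i|\bigr).
\]
Taking expectations and using Lemma~\ref{lem:stars}(b), we get
\[
\sum_{v\in V_i}\mathbb E\,|\Vis_\infty(v,R)|\le\alpha_H\Bigl(4k\,|V_{<i}|+\frac{d+1}p\,|V_i|\Bigr).
\]
We multiply by $\tau_i$ and sum over $i$.
Since $\sum_{i>j}\tau_i=\tau_j$, we have $\sum_i\tau_i|V_{<i}|=\sum_j\tau_j|V_j|\le2s(G)$.
Also $w(v)\le\tau_i$ for $v\in V_i$.
Therefore
\[
\mathbb E\sum_{v\in V(G_0)}w(v)\,|\Vis_\infty(v,R)|\le2\alpha_H\Bigl(4k+\frac{d+1}p\Bigr)s(G)=\frac Nq\,s(G).
\]
So the set $X'$ of vertices $v$ with $|\Vis_\infty(v,R)|>N$ has expected weight at most $s(G)/q$.
Fix $R$ such that $X=X_0\cup X_R\cup X'$ has weight at most $3s(G)/q$.
By~\eqref{eq:s}, this is at most $w(G)/a$.

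Let $v\in V_i\setminus X$, and let $K$ be its component in $G[V_{\ge i}\setminus X]$.
It has at most $4k$ vertices in $V_i$.
Its neighbors in $G-X$ belong to $\Vis_\infty(v,R)$ by Lemma~\ref{lem:stars}(a), so there are at most $N$ of them.
By Lemma~\ref{lem:tw},
\[
\tw(G-X)\le4k+N=O_H(q^3+d^2q^2)=O_H(d^4a^3).
\]
Lemma~\ref{lem:duality} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
A class excluding $H$ as an induced minor excludes the induced subdivisions of $H$.
If it is weakly sparse, its degeneracy is bounded by Theorem~\ref{thm:dvorak}, and Theorem~\ref{thm:cubic} applies.
Conversely, the proof of Theorem~\ref{thm:main} shows that a hereditary fractionally treewidth-fragile class is fragmentable, hence weakly sparse.
\end{proof}

\end{document}
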